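# A short proof that the fragmentation norm is stably unbounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandenbursky and Kędra proved that quasimorphisms on $\pi_1(M)$ yield measure-preserving maps of $M$ with positive stable fragmentation norm. We derive their main theorem from one inequality, proved by a change of variables. The same inequality, applied to a double commutator, gives their theorems on homeomorphisms, volume-preserving diffeomorphisms and Hamiltonian diffeomorphisms simultaneously.

## 1. Introduction

Let $M$ be a connected smooth $n$-manifold without boundary, with a complete Riemannian metric. Let $\mu$ be the measure of a smooth positive density, possibly of infinite total mass. Put $\Gamma=\pi_1(M,z)$. Let $\mathcal H=\mathrm{Homeo}_0(M,\mu)$ be the identity component of the group of compactly supported $\mu$-preserving homeomorphisms. Until Section 5 we make the standing assumption of [BK]:

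**(E)** The evaluation map $\mathcal H\to M$, $f\mapsto f(z)$, is trivial on fundamental groups.

A *ball* is an open subset of $M$ homeomorphic to $\mathbb R^n$. A subgroup $G\le\mathcal H$ has the *fragmentation property* if it is generated by its elements supported in balls of measure at most one (smooth balls, if $G$ consists of diffeomorphisms). The corresponding word norm $\|\cdot\|$ is the *fragmentation norm*. It is *stably unbounded* if $\lim_m\|f^m\|/m>0$ for some $f\in G$.

Let $\psi\colon\Gamma\to\mathbb R$ be a homogeneous quasimorphism with defect $D$, so that
$$|\psi(\alpha\beta)-\psi(\alpha)-\psi(\beta)|\le D,\qquad \psi(\alpha^m)=m\psi(\alpha)\quad(m\in\mathbb Z).$$
For $f\in\mathcal H$, let $c(f,x)\in\Gamma$ be the class of the following loop: a chosen shortest geodesic from $z$ to $x$, then the trajectory of $x$ under an isotopy from the identity to $f$, then the chosen geodesic from $f(x)$ back to $z$. Put
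$$\Psi(f)=\int_M\psi(c(f,x))\,d\mu(x),\qquad \overline\Psi(f)=\lim_{m\to\infty}\frac{\Psi(f^m)}m .$$

**Theorem A.** *Let $G\le\mathcal H$ have the fragmentation property. Then $\Psi$ and $\overline\Psi$ are well defined on $G$, and*
$$|\Psi(f)|\le 2D\,\|f\|\qquad(f\in G).$$
*In particular, if $\overline\Psi$ is nonzero on $G$, then the fragmentation norm on $G$ is stably unbounded.*

**Theorem B.** *Suppose that $\psi$ is not a homomorphism. Then $\overline\Psi$ is nonzero, and hence the fragmentation norm is stably unbounded, on each of the following groups:*

1. *the kernel of the flux homomorphism on $\mathrm{Homeo}_0(M,\mu)$;*
2. *the commutator subgroup of $\mathrm{Diff}_0(M,\mu)$, when $\mu$ is given by a volume form;*
3. *$\mathrm{Ham}(M,\omega)$, when $\mu$ is the volume of a symplectic form $\omega$.*

All these groups consist of compactly supported maps. Their fragmentation property is due to Fathi [F], Thurston and Banyaga [Ba]. It is needed here only for the norm to be finite.

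### Previous work

The function $\Psi$ is due to Polterovich [P, §3.7], who treated compact manifolds. It is related to the construction of Gambaudo and Ghys [GG]. Lanzat [L] and Monzner, Vichery and Zapolsky [MVZ] obtained stable unboundedness for certain open symplectic manifolds by Floer theory.

The general results are due to Brandenbursky and Kędra. Their main theorem [BK, Theorem 2.2] is Theorem A, with the estimate $|\overline\Psi(f)|\le3D\|f\|$. Their Theorems 1.1, 1.3 and 1.4 are the three cases of Theorem B. Their proof of Theorem A has four parts:

- integrability, using smooth approximation of topological balls and the Milnor–Schwarz lemma;
- a proof that $\Psi$ is a relative quasimorphism;
- a comparison of $\Psi$ with $\overline\Psi$, for a product and for each factor;
- vanishing of $\overline\Psi$ on maps supported in balls, again using approximation and Milnor–Schwarz.

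For Theorem B they estimate $\overline\Psi$ on push maps in tubes around embedded loops, and on a product of two such maps. Surfaces and symplectic manifolds need separate arguments.

The construction has since been extended in several directions [BM, Ki, N, BKMS]. In particular, Kimura [Ki] generalises the relative quasimorphism estimate to higher degrees and again uses pushes in tubes. I know of no later proof of Theorems A and B that is simpler than the one in [BK].

### What is new

The main contribution is the proof. On a ball, the cocycle $c$ is a coboundary, so its contribution cancels on integration, up to the defect. This gives Lemma 1, which replaces all four parts above. We keep one classical input of [BK], the measure-preserving Alexander trick.

Lemma 1 holds on every invariant subset of $M$, so it also bounds the only error term in Theorem B. No embedded loops or tubular neighbourhoods are needed, and one construction covers all three groups in all dimensions.

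There are two small gains in the statements. The constant $3D$ becomes $2D$. Also, Theorem B(3) holds without (E), as shown in Section 5. In that generality, [BK, §4.3.1] proves it only for a modified norm.

## 2. Notation on the universal cover

Let $\pi\colon\widetilde M\to M$ be the universal cover, with base point $\tilde z$ and with $\Gamma$ acting on the left. Lifting an isotopy from the identity to $f\in\mathcal H$ gives a lift $\tilde f$ that commutes with $\Gamma$. By (E), it does not depend on the isotopy, so $f\mapsto\tilde f$ is a homomorphism.

Call $g\in\mathcal H$ *local* if its support, which is compact, lies in a ball $B$. Then:

**(L)** The lift $\tilde g$ preserves each sheet over $B$ and is the identity over $M\setminus\operatorname{supp}g$.

This holds because $g$ is isotopic to the identity within $B$, by the Alexander trick. Explicitly, choose a closed cube $Q\subset B\cong\mathbb R^n$ with $\operatorname{supp}g\subset\operatorname{int}Q$ and $\mu(\partial Q)=0$. The Oxtoby–Ulam theorem [OU] says that a finite nonatomic Borel measure on a cube, positive on nonempty open sets and zero on the boundary, is carried by a homeomorphism to a multiple of Lebesgue measure. In the resulting coordinates $Q=[-1,1]^n$, the measure-preserving isotopy is $g_t(x)=tg(x/t)$ on $tQ$ and the identity elsewhere.

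Let $s(x)\in\widetilde M$ be the endpoint of the lift, starting at $\tilde z$, of the chosen geodesic from $z$ to $x$. The section $s$ is measurable, being continuous off the cut locus, which is null. It sends compact sets to bounded, hence relatively compact, sets. Define $\tau\colon\widetilde M\to\Gamma$ by
$$u=\tau(u)\,s(\pi u).$$
Then $\tau(\gamma u)=\gamma\tau(u)$. Since $\Gamma$ acts properly, $\tau$ takes finitely many values on each compact set. Lifting the loop that defines $c$ gives
$$c(f,x)=\tau(u)^{-1}\tau(\tilde fu)\quad\text{for any }u\in\pi^{-1}(x), \tag{1}$$
and therefore
$$c(hg,x)=c(g,x)\,c(h,gx). \tag{2}$$
This description of $c$ is standard; compare [N].

## 3. The inequality, and the proof of Theorem A

For a Borel set $E\subset M$, write $\Psi_E(f)=\int_E\psi(c(f,x))\,d\mu(x)$.

**Lemma 1.** *Let $g_1,\dots,g_N$ be local maps, each preserving $E$, and let $f=g_1\cdots g_N$. Then $\psi(c(f,\cdot))$ is integrable on $E$, and*
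$$|\Psi_E(f)|\le 2D\sum_{i=1}^N\mu(E\cap\operatorname{supp}g_i).$$

*Proof.* We induct on $N$, the case $N=0$ being trivial. Write $f=hg$ with $g=g_N$, and put $S=E\cap\operatorname{supp}g$. By (L), $c(f,x)=c(h,x)$ for $x\in E\setminus S$.

Let $\sigma$ be a continuous section of $\pi$ over a ball containing $\operatorname{supp}g$, and put $\theta=\tau\circ\sigma$. The function $\theta$ is measurable and takes finitely many values on $S$. By (L), $\tilde g\sigma=\sigma g$. So for $x\in S$, formulas (1) and (2) give
$$c(f,x)=\theta(x)^{-1}\,\theta(gx)\,c(h,gx),$$
and hence
$$\bigl|\psi(c(f,x))+\psi(\theta(x))-\psi(\theta(gx))-\psi(c(h,gx))\bigr|\le2D .$$
This proves integrability. Now integrate over $S$. Since $g$ preserves $S$ and $\mu$, the two terms containing $\theta$ cancel, and $\psi(c(h,gx))$ integrates to $\Psi_S(h)$. Thus $|\Psi_E(f)-\Psi_E(h)|\le2D\mu(S)$. ∎

*Proof of Theorem A.* Lemma 1 with $E=M$ shows that $\Psi(f)$ exists and that $|\Psi(f)|\le2D\|f\|$.

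The limit $\overline\Psi(f)$ exists for every product $f$ of local maps. Indeed, if $K$ is the union of their supports, then $c(f^m,\cdot)=1$ off $K$. So (2) gives $|\Psi(f^{m+l})-\Psi(f^m)-\Psi(f^l)|\le D\mu(K)$, and Fekete's lemma applies.

Applying the first inequality to $f^m$ and dividing by $m$ gives
$$|\overline\Psi(f)|\le2D\lim_{m\to\infty}\frac{\|f^m\|}m .$$
So the limit on the right is positive whenever $\overline\Psi(f)\neq0$. ∎

This completes the proof of the main theorem of [BK].

## 4. Proof of Theorem B

We construct a map that carries a small set around a loop on which $\psi\ne0$, and whose other contributions to $\Psi$ are negligible by Lemma 1. Making rigidly moved sets dominate the integral is an idea found in [I, BK, BM]. The double commutator we use is a classical device from simplicity proofs; compare [BIP].

Since $\psi$ is not a homomorphism, $D>0$ and $\Gamma$ is not cyclic. In particular, $n\ge2$.

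### Elementary maps

In cases (1) and (2), let $\Omega=dx_1\wedge\dots\wedge dx_n$, and use charts in which $\mu$ is Lebesgue measure. Such charts are obtained by integrating the density in the first coordinate. In case (3), let $\Omega=dx_1\wedge dx_2+\dots+dx_{n-1}\wedge dx_n$, and use Darboux charts.

Let $X_t$ be an $\Omega$-preserving vector field on a convex open subset $W$ of a chart. By the Poincaré lemma, $\iota_{X_t}\Omega=d\eta_t$. Replacing $\eta_t$ by $\chi\eta_t$, for a bump function $\chi$, *cuts off* the field. The new field preserves $\Omega$, has compact support in $W$, and equals $X_t$ near any prescribed compact subset of $W$. Call its time-one map *elementary*.

Elementary maps are smooth and local, and in case (3) they are Hamiltonian. Let $\mathcal E$ be the group they generate. Each group in Theorem B contains $[\mathcal E,\mathcal E]$; in case (1), this is because flux takes values in an abelian group. It therefore suffices to find $f\in[\mathcal E,\mathcal E]$ with $\overline\Psi(f)\ne0$.

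Fix a chart $O$ that is a round ball centred at $0$, and a point $p\in O$ on the positive $x_1$-axis. Identify $\pi^{-1}(O)$ with $\Gamma\times O$, where $\Gamma$ acts by left multiplication. *The reflection* means the map that changes the sign of $x_n$. It fixes $\pm p$ and is needed only when $M$ is nonorientable.

The first ingredient is the usual transitivity argument.

**Lemma 2.** *For every $\alpha\in\Gamma$ there is $a\in\mathcal E$ such that, for all $\gamma\in\Gamma$,*
$$\tilde a(\gamma,x)=(\gamma\alpha,Rx)\ \text{ for $x$ near }p,\qquad \tilde a(\gamma,x)=(\gamma,x)\ \text{ for $x$ near }-p,$$
*where $R$ is the identity or the reflection.*

*Proof.* We use only elementary maps with $-p\notin W$, so the second condition is automatic. Cutting off translations shows that the group generated by their lifts has open orbits in $\widetilde M\setminus\pi^{-1}(-p)$. This set is connected, as $n\ge2$. So some element $a_0$ satisfies $\tilde a_0(1,p)=(\alpha,p)$.

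Choose $R$ so that the germ $\varphi=a_0^{-1}R$ at $p$ preserves $\Omega$. In case (3), $R$ is the identity. Take $p$ as origin and put $L=d\varphi_p$. Choose a smooth path $L_t$ from $I$ to $L$ in the connected group of linear maps preserving $\Omega$. Then
$$\varphi_t(x)=L_tL^{-1}\varphi(tx)/t$$
extends to a smooth path of $\Omega$-preserving germs fixing $p$, from $\varphi_0=\mathrm{id}$ to $\varphi_1=\varphi$. Cutting off its generating field gives an elementary map $e$ equal to $\varphi$ near $p$. Take $a=a_0e$. ∎

The second ingredient exchanges two sets that almost fill its support.

**Lemma 3.** *For every $\varepsilon>0$ and every sufficiently small $r>0$, there are disjoint compact sets $U_\pm$ and a map $k\in\mathcal E$ supported in $O$ such that:*

- *$U_\pm$ lies within distance $r$ of $\pm p$ and is invariant under the reflection;*
- *$k$ exchanges $U_+$ and $U_-$, which have the same measure $v>0$;*
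- *$\mu\bigl(\operatorname{supp}k\setminus(U_+\cup U_-)\bigr)\le\varepsilon v$.*

*Proof.* Put $H_\pm=\{|x|\le r-\delta,\ \pm x_1\ge\delta\}$. For small $\delta>0$, these two sets fill the ball $\{|x|<r\}$ up to measure $\varepsilon\mu(H_+)$. Cutting off a half-turn in the $(x_1,x_2)$-plane gives an elementary map $k_0$, supported in that ball, that exchanges $H_+$ and $H_-$.

Now pull the two halves apart. Cutting off the translations by $\pm p$ inside the disjoint convex sets $O\cap\{\pm x_1>0\}$ gives $h\in\mathcal E$, supported in $O$, that carries $H_\pm$ onto $U_\pm:=H_\pm\pm p$. Take $k=hk_0h^{-1}$. ∎

### The double commutator

Choose $\xi,\zeta\in\Gamma$ with $\psi(\xi\zeta)\ne\psi(\xi)+\psi(\zeta)$. The element $\kappa=(\xi\zeta)^j\zeta^{-j}\xi^{-j}$ lies in $[\Gamma,\Gamma]$, and $\psi(\kappa)$ is within $2D$ of $j(\psi(\xi\zeta)-\psi(\xi)-\psi(\zeta))$. Fix $j$ so large that $\psi(\kappa)\neq0$, and write
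$$\kappa=\kappa_1\cdots\kappa_\ell,\qquad \kappa_i=\beta_i^{-1}\alpha_i^{-1}\beta_i\alpha_i .$$
Let $a_i,b_i$ be the maps given by Lemma 2 for $\alpha_i,\beta_i$. Apply Lemma 3 with
$$\varepsilon<\frac{|\psi(\kappa)|}{8\ell D},$$
and with $r$ so small that the formulas of Lemma 2 hold on $U_\pm$ for all these maps. Writing $[g,h]=ghg^{-1}h^{-1}$, define
$$f_i=[[a_i,k],b_i],\qquad f=f_\ell\cdots f_1\in[\mathcal E,\mathcal E].$$
We compute $\Psi(f^m)$ on $U=U_+\cup U_-$ and estimate it on $E=M\setminus U$.

**On $U$.** The maps $[a_i,k]$ and $b_i$ preserve each of $U_+$ and $U_-$. Over $U_-$ the lift $\tilde b_i$ is the identity, and hence so is $\tilde f_i$.

Over $U_+$ the map $\tilde k\tilde a_i^{-1}\tilde k^{-1}$ is the identity, because $\tilde a_i$ is the identity over $U_-$. So over $U_+$ we have $\tilde f_i=[\tilde a_i,\tilde b_i]$. The reflections cancel in this commutator, which is therefore $(\gamma,x)\mapsto(\gamma\kappa_i,x)$.

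Thus $\tilde f^m(1,x)=(\kappa^m,x)$ for $x\in U_+$. By (1), $c(f^m,x)$ is conjugate to $\kappa^m$ on $U_+$ and is trivial on $U_-$. Homogeneous quasimorphisms are conjugation invariant, so
$$\Psi_U(f^m)=mv\,\psi(\kappa).$$

**On $E$.** The maps $a_i,b_i,k$ all preserve $E$, and
$$f_i=(a_ika_i^{-1})\cdot k^{-1}\cdot(b_ikb_i^{-1})\cdot(b_ia_ik^{-1}a_i^{-1}b_i^{-1}).$$
So $f^m$ is a product of $4\ell m$ conjugates of $k^{\pm1}$ by maps preserving $E$ and $\mu$. Each conjugate is local and preserves $E$, and its support meets $E$ in measure at most $\varepsilon v$. Lemma 1 gives
$$|\Psi_E(f^m)|\le8\ell D\varepsilon\,mv .$$

Adding the two parts and dividing by $m$, we obtain
$$|\overline\Psi(f)|\ge v\bigl(|\psi(\kappa)|-8\ell D\varepsilon\bigr)>0 .$$
Together with Theorem A, this proves Theorem B. ∎

## 5. Hamiltonian groups without the standing assumption

This section is an addition and is not needed for Theorems A and B.

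**Corollary.** *Let $(M,\omega)$ be any connected symplectic manifold whose fundamental group admits a homogeneous quasimorphism that is not a homomorphism. Then the fragmentation norm on $\mathrm{Ham}(M,\omega)$ is stably unbounded.*

Here the generators are all Hamiltonian diffeomorphisms of $M$ supported in smooth balls of volume at most one. The modified norm of [BK, §4.3.1] also requires each generator to be Hamiltonian within its ball. That norm is at least as large, so it is covered too.

*Proof.* Every compactly supported Hamiltonian isotopy has a contractible one-periodic orbit. This is obvious if $M$ is noncompact. If $M$ is closed, it is a standard consequence of the proof of the Arnold conjecture [FO, LT], which [BK] also uses at this point. Equivalently, the lifted isotopy ends at a map with a fixed point.

For a Hamiltonian loop, that map is a deck transformation with a fixed point, hence the identity. So lifting Hamiltonian isotopies defines a homomorphism $f\mapsto\tilde f$ on $\mathrm{Ham}(M,\omega)$, whose image commutes with $\Gamma$.

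Let $g\in\mathrm{Ham}(M,\omega)$ be supported in a ball $B$. Let $\hat g$ be the lift that preserves each sheet over $B$ and is the identity elsewhere. It fixes every point lying over a fixed point of $g$. So it agrees with $\tilde g$ at a fixed point of $\tilde g$, and therefore $\hat g=\tilde g$. This is (L).

Sections 3 and 4 use no other properties of the lifts, so they apply with $\mathrm{Ham}(M,\omega)$ in place of $\mathcal H$. ∎
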